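\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\HARDY}{\operatorname{HARDY}}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{On the sign of a product of derivatives of Hardy's function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{11M06, 11M26.}
\keywords{Riemann zeta-function, Hardy's $Z$-function, moments, Bernstein's inequality.}

\begin{abstract}
Bui and Hall conjectured a rule for the sign of the mean value of a product of four derivatives of Hardy's function $Z(t)$. We prove their conjecture. We also show, unconditionally, that the product itself has this sign for a positive proportion of $t$, although no sharp bound is available for any moment of $Z(t)$ beyond the fourth. Assuming the Riemann Hypothesis we evaluate the mean value of a product of any even number of derivatives of large order, and deduce that the rule is false for every even number of factors greater than four.
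\end{abstract}

\allowdisplaybreaks

\maketitle

\section{Introduction}

This paper concerns the sign of the product
\begin{equation}\label{product}
Z^{(k_1)}(t)Z^{(k_2)}(t)\cdots Z^{(k_{2s})}(t),
\end{equation}
where $Z(t)=e^{i\theta(t)}\zeta(\frac12+it)$ is Hardy's function. For the sign of $Z(t)$ itself see Gonek and Ivi\'c \cite{GI}. We write $\bk=(k_1,\dots,k_{2s})$ and $K=k_1+\dots+k_{2s}$. If $K$ is even and $Z(t)$ is replaced by $\cos t$, then \eqref{product} has the constant sign
\[
\sigma(\bk)=(-1)^{\lfloor k_1/2\rfloor+\dots+\lfloor k_{2s}/2\rfloor}.
\]
So for even $K$ there are two natural questions:
\begin{align*}
&\text{(i)}&&\text{does the mean value of \eqref{product} have sign $\sigma(\bk)$?}\\
&\text{(ii)}&&\text{does \eqref{product} have sign $\sigma(\bk)$ for a positive proportion of $t$?}
\end{align*}

For two factors both answers are yes. The first comes from a mean value theorem of Hall \cite{H}, and the second is due to Bui and Hall \cite[Theorem 2]{BH}.

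For four factors the mean values go back to Conrey \cite{C} and Hall \cite{H}. Bui and Hall \cite[Theorem 3]{BH} proved that
\[
\int_0^T\prod_{j=1}^4Z^{(k_j)}(t)\,dt=\frac{\HARDY(\bk)}{\pi^2}T(\log T)^{K+4}+O\big(T(\log T)^{K+3}\big),
\]
where
\begin{align}\label{defH}
\HARDY(\bk)&=3(-1)^{k_3+k_4}i^K\int_{[0,1]^4}(u_1-u_2)^2\\
&\quad\times\big(\tfrac12+(u_1-u_2)u_3-u_1\big)^{k_1}\big(\tfrac12+(u_2-u_1)u_3-u_2\big)^{k_2}\nonumber\\
&\quad\times\big(\tfrac12+(u_1-u_2)u_4-u_1\big)^{k_3}\big(\tfrac12+(u_2-u_1)u_4-u_2\big)^{k_4}d\mathbf u.\nonumber
\end{align}
This vanishes for odd $K$. For even $K$ they conjectured \cite[Conjecture 1]{BH}, on numerical evidence, that it is never zero, and that it is negative precisely when
\begin{equation}\label{condition}
|i^{k_1}+i^{k_2}+i^{k_3}+i^{k_4}|=2.
\end{equation}
Since $i^k$ is $(-1)^{\lfloor k/2\rfloor}$ times $1$ or $i$, according as $k$ is even or odd, \eqref{condition} is equivalent to $\sigma(\bk)=-1$. Our first theorem proves the conjecture.

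\begin{theorem}\label{thm1}
Let $K=k_1+k_2+k_3+k_4$ be even. Then we have
\[
\sigma(\bk)\HARDY(\bk)\geq\frac{3}{2^K(K+1)(K+2)(K+3)(K+4)}.
\]
\end{theorem}

Question (ii) is harder. The usual way to pass from a mean value to a positive proportion is H\"older's inequality, and for four factors this calls for a sharp bound on a mollified moment of order greater than four. No such bound is known, even with a loss of $T^\varepsilon$ (see \cite{FP} for recent progress on these moments). Our main result answers (ii) without one.

\begin{theorem}\label{thm2}
Let $K=k_1+k_2+k_3+k_4$ be even and
\[
S_\bk:=\big\{t\in[T,2T]:\sigma(\bk)Z^{(k_1)}(t)Z^{(k_2)}(t)Z^{(k_3)}(t)Z^{(k_4)}(t)>0\big\}.
\]
Then for large $T$ we have $\meas(S_\bk)\gg_\bk T$.
\end{theorem}

\begin{remark}
Both theorems are unconditional. We do not compute the proportion in Theorem \ref{thm2}, and our argument does not show that it exceeds one half.
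\end{remark}

For six or more factors the asymptotic formulas for the mean values are conjectural (see \cite{CFKRS} and \cite{KW}). On the Riemann Hypothesis we can nevertheless evaluate them, up to an error which is small when the orders are large. Let
\[
a_s=\prod_p\Big(1-\frac1p\Big)^{s^2}\sum_{j\geq0}\frac{d_s(p^j)^2}{p^j}.
\]

\begin{theorem}\label{thm3}
Assume the Riemann Hypothesis. Let $k_1,\dots,k_{2s}\geq\kappa\geq1$. Then for $T\geq T_0(\bk)$ we have
\[
\int_T^{2T}\prod_{j=1}^{2s}Z^{(k_j)}(t)\,dt=a_sT\Big(\frac{\log T}{2}\Big)^{K+s^2}\bigg(\sum_{A}\frac{\prod_{j\in A}i^{k_j}\prod_{\ell\notin A}i^{-k_\ell}}{\prod_{j\in A,\,\ell\notin A}(k_j+k_\ell)}+O_s\big(\kappa^{-s^2-1}\big)\bigg),
\]
where $A$ runs over the subsets of $\{1,\dots,2s\}$ with $s$ elements.
\end{theorem}

It follows that Theorem \ref{thm1} does not extend to more factors.

\begin{corollary}\label{cor}
Assume the Riemann Hypothesis and let $s\geq3$. If $N$ is large in terms of $s$, and $T$ is large in terms of $N$ and $s$, then
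\[
\int_T^{2T}Z^{(4N+1)}(t)Z^{(144N+1)}(t)Z^{(24N)}(t)^{2s-2}dt<0,
\]
although here $\sigma(\bk)=1$.
\end{corollary}

Theorem \ref{thm1} is elementary, once \eqref{defH} has been put in a symmetric form. To describe the proof of Theorem \ref{thm2}, let
\[
L=\log T,\qquad\D=\frac{2}{iL}\frac{d}{dt},\qquad\|f\|_p=\Big(\frac1T\int_T^{2T}|f(t)|^pdt\Big)^{1/p}.
\]
As in \cite{GI} and \cite{BH} we use a mollifier. For fixed $0<\vartheta\leq1/20$ put
\[
M_r(t)=\sum_{m\leq T^\vartheta}\frac{\mu(m)}{m^{1/2+it}}\Big(1-\frac{\log m}{\vartheta L}\Big)^r\qquad\text{and}\qquad Y_k=M_4\,\D^kZ.
\]
Discarding the complement of $S_\bk$ and applying H\"older's inequality, we get
\begin{equation}\label{key}
\frac{\sigma(\bk)}{T}\Big(\frac2L\Big)^K\int_T^{2T}\prod_{j=1}^4Z^{(k_j)}(t)\,|M_4(t)|^4dt\leq\prod_{j=1}^4\|\mathbf 1_{S_\bk}Y_{k_j}\|_4.
\end{equation}
We must therefore know how much of a fourth moment can be carried by a very small set. For a function $Y$, depending on $T$, this is measured by the seminorm
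\[
\Delta(Y)=\lim_{\eta\to0}\ \limsup_{T\to\infty}\sup_{\substack{S\subset[T,2T]\\ \meas(S)\leq\eta T}}\|\mathbf 1_SY\|_4.
\]
We cannot prove that $\Delta(Y_k)=0$. However, the terms of the Riemann--Siegel formula with $n$ a little less than $T^{1/3}$ have a bounded mollified sixth moment, so $\Delta$ does not see them. The other terms oscillate at most about a third as fast as the first term. This leads to an inequality of Bernstein's type, by which each differentiation divides $\Delta$ by nearly $3$. If $S_\bk$ were small, the right side of \eqref{key} would thus decay like $3^{-K}$, whereas by Theorem \ref{thm1} the left side decays at most like $K^{-4}$.

Section \ref{seclemmas} contains the lemmas we need, and Section \ref{secH} the symmetric formula for $\HARDY(\bk)$. In Section \ref{secsmall} we estimate the two sides of \eqref{key}. Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{sec12}, and Theorem \ref{thm3} and Corollary \ref{cor} in Section \ref{sec3}.

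\section{Various lemmas}\label{seclemmas}

For integers $a,b,c\geq0$ let
\[
J(a,b,c)=\iint_{\substack{x+y+z=-1\\x,y,z\geq-1}}x^ay^bz^c\,dy\,dz.
\]
This is symmetric in $a,b,c$.

\begin{lemma}\label{triangle}
Suppose that $b\equiv c\pmod 2$ and $N\geq\max\{a+b+c,1\}$. Then
\[
(-1)^{a+b}J(a,b,c)\geq\frac{4a}{N(N+1)(N+2)}.
\]
\end{lemma}
\begin{proof}
The region of integration is $y,z\in[-1,1]$, $y+z\leq0$. Put $\alpha=|y|$, $\beta=|z|$, $u=\min\{\alpha,\beta\}$ and $v=1-\max\{\alpha,\beta\}$. Almost every $(\alpha,\beta)\in[0,1]^2$ comes from exactly two points. At one of them $y$ and $z$ are negative and $x=u-v$. At the other only the one of larger modulus is negative, and $x=-(u+v)$. Hence
\[
(-1)^{a+b}J(a,b,c)=\int_0^1\int_0^1\alpha^b\beta^c\big((u+v)^a+(-1)^{a+b}(u-v)^a\big)d\alpha\,d\beta.
\]
The bracket is a polynomial in $u,v$ with non-negative coefficients, which settles the case $a=0$. If $a\geq1$, it is at least $2u^a$ when $a+b$ is even and at least $2au^{a-1}v$ when $a+b$ is odd. Now $\alpha^b\beta^c\geq u^{N-a}$, and $(u,v)$ covers the triangle $u,v\geq0$, $u+v\leq1$ twice. So the two cases give the lower bounds
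\[
\frac{4}{(N+1)(N+2)}\qquad\text{and}\qquad\frac{4a}{N(N+1)(N+2)}.
\]
As $a\leq N$, the lemma follows.
\end{proof}

For $t\in[T,2T]$ and $n\leq\tau=\sqrt{t/2\pi}$ we put $x_n=\frac2L\log\frac\tau n$, so that
\begin{equation}\label{xn}
0\leq x_n\leq1-\frac{2\log n}{L}.
\end{equation}
Given a function $\phi$ on $[-1,1]$, we define
\[
Z_\phi(t)=\sum_\pm\sum_{n\leq\tau}\frac{\phi(\pm x_n)}{\sqrt n}e^{\pm i(\theta(t)-t\log n)}.
\]
From now on $V=T^{1/10}$.

\begin{lemma}\label{RS}
Let $t\in[T,2T]$, $-V\leq v\leq V$ and $\phi(x)=x^ke^{ivLx/2}$. Then
\[
\D^kZ(t+v)=Z_\phi(t)+O_k(T^{-1/5}).
\]
\end{lemma}
\begin{proof}
The approximate functional equation for the derivatives of $Z(t)$ (see \cite[Chapter 5]{I}) reads
\[
Z^{(k)}(t)=2\sum_{n\leq\tau}\frac{(\log\tau/n)^k}{\sqrt n}\cos\Big(\theta(t)-t\log n+\frac{\pi k}{2}\Big)+O_k\big(t^{-1/4}(\log t)^{k+1}\big).
\]
This gives the case $v=0$. On replacing $t$ by $t+v$, the sum gains or loses at most one term, $x_n$ changes by $O(T^{-9/10})$, and by Stirling's formula $\theta(t)-t\log n$ changes by $vLx_n/2+O(T^{-4/5})$. Since $\sum_{n\leq\tau}n^{-1/2}\ll T^{1/4}$, these errors are admissible.
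\end{proof}

For real $g\in C_c^\infty(\mathbb R)$ let
\[
G_g(t)=\sum_{n\geq1}g\Big(\frac{\log n}{L}\Big)\frac{1}{n^{1/2+it}}.
\]
By Fourier inversion there is a Schwartz function $\widetilde g$ with
\begin{equation}\label{fourier}
g(y)=\int_{-\infty}^\infty\widetilde g(a)e^{-(1+ia)y}da.
\end{equation}
The next two lemmas are diagonal calculations of a standard kind.

\begin{lemma}\label{sixth}
Suppose that $g(y)=0$ for $y\geq1/3-\vartheta$. Then for all real $u,v$ we have
\[
\big\|G_g(t+u/L)M_4(t+v/L)\big\|_6\ll_{g,\vartheta}(1+|u|+|v|)^3.
\]
\end{lemma}
\begin{proof}
The cube of this Dirichlet polynomial has length at most $T$. By the mean value theorem \cite{MV}, the sixth power of the norm is bounded by a constant times the diagonal sum. In that sum we insert \eqref{fourier} and
\[
\max\Big\{1-\frac y\vartheta,0\Big\}^4=\frac{4!}{2\pi\vartheta^4}\int_{-\infty}^\infty\frac{e^{(1+ib)(\vartheta-y)}}{(1+ib)^5}db.
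\]
We find that it is
\begin{equation}\label{twelve}
\ll_\vartheta\int_{\mathbb R^{12}}|\mathcal E|\prod_{j=1}^6\frac{|\widetilde g(a_j)|}{|1+ib_j|^5}da_j\,db_j,
\end{equation}
where
\[
\mathcal E=\sum_{n_1m_1n_2m_2n_3m_3=n_4m_4n_5m_5n_6m_6}\ \prod_{j=1}^6\frac{\mu(m_j)}{n_j^{1/2+z_j/L}m_j^{1/2+w_j/L}}
\]
and $z_j=1+i(a_j\pm u)$, $w_j=1+i(b_j\pm v)$, with the upper signs for $j\leq3$. Comparing Euler products,
\[
\mathcal E=\prod_p\big(1+O(p^{-2})\big)\prod_{j\leq3<\ell}\frac{\zeta(1+\frac{z_j+z_\ell}{L})\zeta(1+\frac{w_j+w_\ell}{L})}{\zeta(1+\frac{z_j+w_\ell}{L})\zeta(1+\frac{w_j+z_\ell}{L})}.
\]
For $\operatorname{Re}z=2$ we have $\zeta(1+z/L)\ll L$ and $1/\zeta(1+z/L)\ll|z|/L$, the latter because $1/\zeta(1+w)\ll|w|$ throughout $\operatorname{Re}w>0$. Therefore
\[
\mathcal E\ll(1+|u|+|v|)^{18}\prod_{j=1}^6(1+|a_j|)^3(1+|b_j|)^3,
\]
and \eqref{twelve} gives the lemma.
\end{proof}

\begin{lemma}\label{diagonal}
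Let $g_1,\dots,g_{2s}\in C_c^\infty(\mathbb R)$ be fixed. Then as $T\to\infty$ we have
\[
\frac{1}{L^{s^2}}\sum_{n_1\cdots n_s=n_{s+1}\cdots n_{2s}}\ \prod_{j=1}^{2s}\frac{g_j(\log n_j/L)}{\sqrt{n_j}}\longrightarrow a_s\int_{[0,\infty)^{s^2}}\prod_{j=1}^{2s}g_j(y_j)\prod_{j\leq s<\ell}dy_{j\ell},
\]
where $y_j=\sum_{\ell>s}y_{j\ell}$ for $j\leq s$ and $y_\ell=\sum_{j\leq s}y_{j\ell}$ for $\ell>s$.
\end{lemma}
\begin{proof}
By \eqref{fourier}, with $z_j=1+i\alpha_j$, the sum is
\[
\int_{\mathbb R^{2s}}B(\mathbf z/L)\prod_{j\leq s<\ell}\zeta\Big(1+\frac{z_j+z_\ell}{L}\Big)\prod_{j=1}^{2s}\widetilde g_j(\alpha_j)d\alpha_j.
\]
Here $B$ is an Euler product which is bounded and continuous when its variables have non-negative real parts, and $B(\mathbf 0)=a_s$. Each zeta factor is $O(L)$, and is asymptotic to $L/(z_j+z_\ell)$ for fixed $\mathbf z$. We apply dominated convergence, write $(z_j+z_\ell)^{-1}=\int_0^\infty e^{-(z_j+z_\ell)y_{j\ell}}dy_{j\ell}$, and use \eqref{fourier} again.
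\end{proof}

\section{Evaluate $\HARDY(\bk)$}\label{secH}

On the hyperplane $x_1+x_2+x_3+x_4=0$ we use the measure $d\mathbf x=dx_1dx_2dx_3$, which is invariant under permutations of the four coordinates. We write $|\mathbf x|=\max_j|x_j|$.

\begin{proposition}\label{symmetric}
We have
\begin{equation}\label{octahedron}
\HARDY(\bk)=\frac38\Big(\frac i2\Big)^K\int_{|\mathbf x|\leq1}(1-|\mathbf x|)\,x_1^{k_1}x_2^{k_2}x_3^{k_3}x_4^{k_4}\,d\mathbf x.
\end{equation}
If $K$ is even, and $J_j$ is the value of $J$ at the three orders other than $k_j$, then
\begin{equation}\label{faces}
\HARDY(\bk)=\frac{3(i/2)^K}{4(K+3)(K+4)}(J_1+J_2+J_3+J_4).
\end{equation}
\end{proposition}
\begin{proof}
In \eqref{defH} put $p=1-2u_1$, $q=1-2u_2$ and
\begin{align*}
x_1&=p+(q-p)u_3,&x_2&=p+q-x_1,\\
x_3&=-p-(q-p)u_4,&x_4&=-p-q-x_3.
\end{align*}
Then $\sum x_j=0$ and
\[
\HARDY(\bk)=3\Big(\frac i2\Big)^K\int_{[0,1]^4}(u_1-u_2)^2x_1^{k_1}x_2^{k_2}x_3^{k_3}x_4^{k_4}\,d\mathbf u.
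\]
The map $\mathbf u\mapsto(u_2,u_1,1-u_3,1-u_4)$ fixes $\mathbf x$, so we may restrict to $p<q$ and multiply by $2$. We have $(u_1-u_2)^2d\mathbf u=\frac1{16}dq\,d\mathbf x$, and for given $\mathbf x$ the range of $q$ is
\[
\max\{x_1,x_2,-x_3,-x_4\}\leq q\leq\min\{1,1+x_1+x_2\}.
\]
If $x_1+x_2\geq0$, the end points are $|\mathbf x|$ and $1$. Otherwise they are $|\mathbf x|+x_1+x_2$ and $1+x_1+x_2$. This proves \eqref{octahedron}.

Now split the integral into the eight cones $x_j=\pm|\mathbf x|$. For even $K$ opposite cones contribute equally. Scaling by $r=|\mathbf x|$, we see that the cone $x_j=|\mathbf x|$ contributes $J_j\int_0^1(1-r)r^{K+2}dr$, and \eqref{faces} follows.
\end{proof}

\begin{remark}
The weight $1-|\mathbf x|$ is, up to normalisation, the known Duistermaat--Heckman density for the Grassmannian of planes in $\mathbb C^4$. By homogeneity it may be replaced in \eqref{octahedron} by $1/(K+4)$. So with $f(u)=(\sin u)/u$, Fourier inversion gives
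\[
\HARDY(\bk)=\frac{3}{2^K\pi(K+4)}\int_{-\infty}^\infty f^{(k_1)}(u)f^{(k_2)}(u)f^{(k_3)}(u)f^{(k_4)}(u)\,du.
\]
\end{remark}

\section{Mollified fourth moment of Hardy's function}\label{secsmall}

\subsection{The whole interval}

For small $\vartheta$ the mollified mean values are nearly proportional to the unmollified ones.

\begin{proposition}\label{mollified}
For each integer $r\geq2$ there is a constant $c_r>0$ such that
\[
\lim_{T\to\infty}\frac{\vartheta^4}{TL^K}\int_T^{2T}\prod_{j=1}^4Z^{(k_j)}(t)\,|M_r(t)|^4dt=c_r\HARDY(\bk)+O_{\bk,r}(\vartheta).
\]
\end{proposition}
\begin{proof}
We use the shifted mollified fourth moment of Bui and Hall \cite[Proposition 2]{BH}, which rests on the work of Bettin, Bui, Li and Radziwi\l\l\ \cite{BBLR}. For $P(x)=x^r$ and $\vartheta<1/8$ it states that, uniformly for bounded $\mathbf a\in\mathbb C^4$,
\begin{align}\label{BHformula}
&\frac1T\int_T^{2T}\prod_{j=1}^2\zeta\Big(\frac12+\frac{a_j}L+it\Big)\prod_{j=3}^4\zeta\Big(\frac12+\frac{a_j}L-it\Big)|M_r(t)|^4dt\\
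&\quad=\frac{1}{2\vartheta^4}\frac{\partial^8}{\prod_j\partial x_j\partial z_j}\bigg(F(\mathbf a,\vartheta\mathbf x,\vartheta\mathbf z)\int_{\mathcal R}\prod_{j=1}^4P(\lambda_j+x_j+z_j)\,d\mathbf t\bigg)\bigg|_{\mathbf x=\mathbf z=\mathbf 0}+o(1).\nonumber
\end{align}
Here $\lambda_1,\dots,\lambda_4$ are $1-t_1-t_3$, $1-t_2-t_4$, $1-t_1-t_2$, $1-t_3-t_4$, and $\mathcal R$ is the region where all $t_j$ and $\lambda_j$ are non-negative. The function $F$, which is written out in \cite{BH}, is entire and independent of $T$ and $\vartheta$, and
\begin{align*}
F(\mathbf a,\mathbf 0,\mathbf 0)&=\int_{[0,1]^4}(u_1-u_2)^2e^{-(a_1+a_3)u_1-(a_2+a_4)u_2}\\
&\qquad\qquad\times e^{(u_1-u_2)((a_1-a_2)u_3+(a_3-a_4)u_4)}d\mathbf u.
\end{align*}
Each derivative falling on $F$ produces a factor $\vartheta$. So the main term of \eqref{BHformula} is $\vartheta^{-4}\big(3c_rF(\mathbf a,\mathbf 0,\mathbf 0)+O(\vartheta)\big)$, where
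\[
c_r=\frac16\int_{\mathcal R}\prod_{j=1}^4P''(\lambda_j)\,d\mathbf t>0.
\]

By Stirling's formula and the functional equation,
\[
Z\Big(t\mp\frac{ia}{L}\Big)=e^{\pm i\theta(t)+a/2}\zeta\Big(\frac12+\frac aL\pm it\Big)\big(1+O(L^{-1})\big).
\]
We use the upper signs for $a_1,a_2$ and the lower signs for $a_3,a_4$. The errors contribute $o(1)$, by H\"older's inequality and \eqref{BHformula}. We then differentiate at $\mathbf a=\mathbf 0$ by Cauchy's formula. The proposition follows, because \eqref{defH} says that
\[
\HARDY(\bk)=3(-1)^{k_3+k_4}i^K\prod_{j=1}^4\Big(\frac{\partial}{\partial a_j}\Big)^{k_j}e^{(a_1+\dots+a_4)/2}F(\mathbf a,\mathbf 0,\mathbf 0)\Big|_{\mathbf a=\mathbf 0}.\qedhere
\]
\end{proof}

\subsection{Small sets}

The following inequality is the main step towards Theorem \ref{thm2}. We adapt the classical proof of Bernstein's inequality, going back to M. Riesz, in which a derivative is written as a sum of translates (see \cite[Chapter 11]{B}).

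\begin{proposition}\label{bernstein}
Let $\rho=1/3+9\vartheta$. Then for every $k\geq0$ we have
\[
\Delta(\D Y_k)\leq\rho\,\Delta(Y_k).
\]
\end{proposition}
\begin{proof}
The function of period $4\rho$ which equals $x$ on $[-\rho,\rho]$ and $2\rho-x$ on $[\rho,3\rho]$ has the Fourier series
\[
\frac{8\rho}{\pi^2}\sum_{j\geq0}\frac{(-1)^j}{(2j+1)^2}\sin\frac{(2j+1)\pi x}{2\rho}.
\]
Convolve it with a smooth even probability density supported in $[-\vartheta,\vartheta]$. We obtain a smooth function $h(x)=\sum_{j\in\mathbb Z}\gamma_je^{i\pi jx/2\rho}$, with rapidly decreasing coefficients, such that
\[
\sum_j|\gamma_j|\leq\rho\qquad\text{and}\qquad h(x)=x\quad\text{for }|x|\leq\rho-\vartheta.
\]

For $n\leq\tau$, $m\leq T^\vartheta$ and a choice of sign, put
\[
b=\frac{(\pm x_n)^ke^{\pm i(\theta(t)-t\log n)}}{\sqrt n}\cdot\frac{\mu(m)}{m^{1/2+it}}\Big(1-\frac{\log m}{\vartheta L}\Big)^4,\qquad\xi=\pm x_n-\frac{2\log m}{L}.
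\]
Since $M_4$ and $\D M_4$ are $O(T^{1/40})$, Lemma \ref{RS} gives, for $t\in[T,2T]$ and $|v|\leq V$,
\[
Y_k(t+v)=\sum_{\pm,n,m}be^{ivL\xi/2}+O(T^{-1/6}),\qquad\D Y_k(t)=\sum_{\pm,n,m}b\xi+O(T^{-1/6}).
\]
As $\sum|b|\ll T$ and $\sum_{|j|>V}|\gamma_j|\ll T^{-2}$, it follows that
\begin{equation}\label{riesz}
\D Y_k(t)=\sum_{|j|\leq V}\gamma_jY_k\Big(t+\frac{\pi j}{\rho L}\Big)+R_+(t)+R_-(t)+O(T^{-1/6}),
\end{equation}
where $R_\pm(t)=\sum_{n,m}b\,(\xi-h(\xi))$.

We claim that
\begin{equation}\label{R6}
\|R_\pm\|_6\ll_{k,\vartheta}1.
\end{equation}
A non-zero term of $R_\pm$ has $x_n\geq\rho-3\vartheta$, and so $n\leq T^{1/3-3\vartheta}$ by \eqref{xn}. Fix a real $g\in C_c^\infty(\mathbb R)$ which equals $1$ on $[0,1/3-3\vartheta]$ and vanishes on $[1/3-\vartheta,\infty)$. We may insert the factor $g(\log n/L)$ in $R_\pm$, after which the condition $n\leq\tau$ is redundant. The weight $(\pm x_n)^k(\xi-h(\xi))$ is a fixed smooth function of $(x_n,\log m/L)\in[0,1]^2$. Extending this function with compact support and using Fourier inversion, we can write the weight as
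\[
\iint_{\mathbb R^2}W_\pm(u,v)\Big(\frac\tau n\Big)^{\pm iu/L}m^{-iv/L}du\,dv,
\]
where $W_\pm$ is a Schwartz function independent of $t$ and $T$. The sum over $n$ is now $G_g(t+u/L)$ or its conjugate, so
\[
|R_\pm(t)|\leq\iint_{\mathbb R^2}|W_\pm(u,v)|\,\big|G_g(t+u/L)M_4(t+v/L)\big|\,du\,dv.
\]
Minkowski's inequality and Lemma \ref{sixth} give \eqref{R6}.

Let $S\subset[T,2T]$ have measure at most $\eta T$. By H\"older's inequality and \eqref{R6} we have $\|\mathbf 1_SR_\pm\|_4\ll\eta^{1/12}$. The translates of $S$ arising from \eqref{riesz} lie in $[T-V,2T+V]$. By Weyl's bound $Z^{(k)}(t)\ll t^{1/6+\varepsilon}$, the integral of $|Y_k|^4$ over the part of this interval outside $[T,2T]$ is $\ll T^{1/10+2/3+1/10+\varepsilon}=o(T)$. Hence
\[
\|\mathbf 1_S\D Y_k\|_4\leq\rho\sup_{\substack{S'\subset[T,2T]\\\meas(S')\leq\eta T}}\|\mathbf 1_{S'}Y_k\|_4+O_{k,\vartheta}(\eta^{1/12})+o(1),
\]
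uniformly in $S$. We let $T\to\infty$ and then $\eta\to0$.
\end{proof}

\section{Deduction of Theorem \ref{thm1} and Theorem \ref{thm2}}\label{sec12}

As $K$ is even, the four orders can be split into two pairs, the members of each pair having the same parity. Let $\epsilon=1$ if the two pairs have the same parity and $\epsilon=-1$ otherwise, so that $i^K=\epsilon\sigma(\bk)$. Let $k_j'$ be the partner of $k_j$. For $K>0$, Lemma \ref{triangle} with $a=k_j'$ and $N=K$ gives
\[
\epsilon\sum_{j=1}^4J_j\geq\sum_{j=1}^4\frac{4k_j'}{K(K+1)(K+2)}=\frac{4}{(K+1)(K+2)}.
\]
Together with \eqref{faces} and the value $\HARDY(\mathbf 0)=1/2$, this proves Theorem \ref{thm1}.

We turn to Theorem \ref{thm2}. If two of the orders are equal, say $k_3=k_4$, then outside a null set the product has the sign of $Z^{(k_1)}(t)Z^{(k_2)}(t)$, and $\sigma(\bk)=(-1)^{(k_1-k_2)/2}$. In this case the assertion is \cite[Theorem 2]{BH}. So suppose that the orders are distinct. We first check that
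\begin{equation}\label{margin}
2^{K+1}\sigma(\bk)\HARDY(\bk)>3^{-K}.
\end{equation}
For $K\geq8$ this follows from Theorem \ref{thm1}, since then
\[
6\cdot3^K>(K+1)(K+2)(K+3)(K+4).
\]
Otherwise $\bk$ is a permutation of $(3,2,1,0)$. Here $\sum J_j=-(\frac2{15}+0+\frac2{21}+\frac4{105})=-\frac4{15}$, so $\HARDY(\bk)=1/28800$, in agreement with \cite[Table 1]{BH}. The left side of \eqref{margin} is then $1/225$ and the right side is $1/729$.

Next, $\D M_4=2\vartheta(M_5-M_4)$, and therefore
\[
Y_{k+1}=\D Y_k-2\vartheta(M_5-M_4)\D^kZ.
\]
By Proposition \ref{mollified} we have $\lim_{T\to\infty}\|M_r\D^kZ\|_4\ll_{k,r}\vartheta^{-1}$. So Proposition \ref{bernstein} gives
\[
\Delta(Y_{k+1})\leq\big(\tfrac13+9\vartheta\big)\Delta(Y_k)+O_k(1),
\]
with an implied constant independent of $\vartheta$. Proposition \ref{mollified} also shows that
\[
\vartheta\Delta(Y_0)\leq\vartheta\lim_{T\to\infty}\|Y_0\|_4=(c_4/2)^{1/4}+O(\vartheta).
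\]
By induction we obtain
\begin{equation}\label{DeltaYk}
\vartheta\Delta(Y_k)\leq3^{-k}(c_4/2)^{1/4}+O_k(\vartheta).
\end{equation}

Suppose now that $\meas(S_\bk)/T\to0$ along some sequence $T\to\infty$. Along this sequence the upper limit of the right side of \eqref{key} is at most $\prod_j\Delta(Y_{k_j})$, for every fixed $\vartheta$. Multiplying by $\vartheta^4$ and using Proposition \ref{mollified} and \eqref{DeltaYk}, we get
\[
2^Kc_4\,\sigma(\bk)\HARDY(\bk)\leq3^{-K}\frac{c_4}{2}+O_\bk(\vartheta).
\]
For small $\vartheta$ this contradicts \eqref{margin}, and Theorem \ref{thm2} follows.

\section{Deduction of Theorem \ref{thm3} and Corollary \ref{cor}}\label{sec3}

The Riemann Hypothesis is needed only for Harper's bound \cite{Ha},
\begin{equation}\label{harper}
\int_{T/2}^{3T}Z(t)^{2s}dt\ll_sTL^{s^2}.
\end{equation}
We transfer it to smooth pieces of $Z(t)$ by writing them as sums of translates. This is a known device; it is used for the sixth moment in \cite{W}, for instance.

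Let $\delta=1/(16s)$, and fix $g\in C_c^\infty(\mathbb R)$ with $0\leq g\leq1$, equal to $1$ on $[0,\delta]$ and to $0$ on $[2\delta,\infty)$. For $k\geq1$ and $|x|\leq1$ put
\[
\phi(x)=x^kg\Big(\frac{1-|x|}{2}\Big)\qquad\text{and}\qquad\psi(x)=x^k-\phi(x).
\]
By Lemma \ref{RS} we have $\D^kZ=Z_\phi+Z_\psi+O_k(T^{-1/5})$. Below, $T$ is always large in terms of the orders.

The function $\psi$ is smooth and supported in $|x|\leq1-2\delta$. So on $[-1,1]$ we have $\psi(x)=\sum_j\gamma_je^{i\pi jx}$, with rapidly decreasing coefficients satisfying
\[
\sum_j|\gamma_j|\ll\max|\psi|+\max|\psi'|\ll_sk(1-2\delta)^k\ll_sk^{-s^2-1}.
\]
Lemma \ref{RS} gives $Z_\psi(t)=\sum_{|j|\leq V}\gamma_jZ(t+2\pi j/L)+O_{k,s}(T^{-1/5})$. Thus by \eqref{harper},
\[
\|Z_\psi\|_{2s}\ll_sk^{-s^2-1}L^{s/2}.
\]

To treat $Z_\phi$, let $w_k(y)=(1-2y)^kg(y)$ and note that
\[
\phi(\pm x_n)=(\pm1)^kw_k\Big(\frac{\log n}{L}+z(t)\Big),\qquad z(t)=\frac{\log(2\pi T/t)}{2L}\in\Big[0,\frac1L\Big].
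\]
If $w$ vanishes on $[2\delta,\infty)$, then the mean value theorem and the estimate $\sum_{n\leq T}d_s(n)^2/n\ll_sL^{s^2}$ give
\begin{equation}\label{Gw}
\|G_w\|_{2s}\ll_sL^{s/2}\max_{y\geq0}|w(y)|.
\end{equation}
Replacing $z(t)$ by $0$ changes $Z_\phi(t)$ by at most $2\int_0^{1/L}|G_{w_k'(\cdot+z)}(t)|dz$, which has norm $O_{k,s}(L^{s/2-1})$ by \eqref{Gw}. Writing $E_k(t)=e^{i\theta(t)}G_{w_k}(t)$, we conclude that
\[
\big\|\D^kZ-E_k-(-1)^k\overline{E_k}\big\|_{2s}\ll_sk^{-s^2-1}L^{s/2}\qquad\text{and}\qquad\|E_k\|_{2s}\ll_sL^{s/2}.
\]
Hence, by H\"older's inequality,
\begin{equation}\label{expand}
\int_T^{2T}\prod_{j=1}^{2s}\D^{k_j}Z\,dt=\sum_{A}\int_T^{2T}\prod_{j\in A}E_{k_j}\prod_{\ell\notin A}(-1)^{k_\ell}\overline{E_{k_\ell}}\,dt+O_s\big(\kappa^{-s^2-1}TL^{s^2}\big),
\end{equation}
where for the moment $A$ runs over all subsets of $\{1,\dots,2s\}$.

We multiply out the Dirichlet polynomials, each of which has length at most $T^{1/8s}$. If $|A|\neq s$, every phase has a monotonic derivative of modulus at least $2\theta'(t)-L/4\gg L$, and the total contribution is $O(T^{1/2})$. If $|A|=s$, the factors $e^{i\theta(t)}$ cancel, the off-diagonal terms contribute $O(T^{1/2})$, and the diagonal is given by Lemma \ref{diagonal}. Now for $y\geq0$ we have
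\[
0\leq e^{-2ky}-w_k(y)\ll_sk^{-1}e^{-ky},
\]
as the difference is $O(ky^2e^{-2ky})$ for $y\leq\delta$ and is at most $e^{-2ky}$ for $y\geq\delta$. So the integral in Lemma \ref{diagonal} equals
\[
\prod_{j\in A,\,\ell\notin A}\frac{1}{2(k_j+k_\ell)}+O_s\big(\kappa^{-s^2-1}\big).
\]
Inserting this in \eqref{expand} and multiplying by $(iL/2)^K$, we obtain Theorem \ref{thm3}.

For Corollary \ref{cor} we take $k_1=4N+1$, $k_2=144N+1$ and $k_j=24N$ for $j\geq3$. As $N\to\infty$ we have $\bk/4N\to(1,36,6,\dots,6)$. The numerator in Theorem \ref{thm3} is $1$ if $A$ contains exactly one of the indices $1,2$, and is $-1$ otherwise. So $(4N)^{s^2}$ times the sum over $A$ tends to
\begin{align*}
&\frac{2\binom{2s-2}{s-1}}{37\,(7\cdot42)^{s-1}12^{(s-1)^2}}-\frac{2\binom{2s-2}{s}}{(7\cdot42)^{s}\,12^{s(s-2)}}\\
&\qquad\qquad=\frac{2\binom{2s-2}{s-1}}{37\,(7\cdot42)^{s-1}12^{(s-1)^2}}\Big(1-\frac{74(s-1)}{49s}\Big).
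\end{align*}
For $s\geq3$ we have $74(s-1)/49s\geq148/147$, so the limit is negative. On the same scale the error term in Theorem \ref{thm3} is $O_s(1/N)$, and the corollary follows.

\end{document}
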